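# Stochastic resonance with Gaussian $f^{-\kappa}$ noise: exact signal-to-noise ratio for slow signals and optimality of the $1/f$ spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic resonance in the overdamped double well driven by Gaussian noise with spectrum $f^{-\kappa}$, in the limit of small signal frequency $\Omega$. For $1/f$ noise, and throughout the crossover $\kappa-1=O(1/\ln\Omega^{-1})$, we prove that the system acts as a low-pass filter followed by a hard limiter. This gives the signal-to-noise ratio (SNR) in closed form, without any Markovian approximation. When the noise band ends near the signal frequency, the SNR for $1/f$ noise peaks at the r.m.s. noise level $h_c/\sqrt{2\ln\Omega^{-1}}$, where $h_c$ is the static switching force. Every fixed exponent $\kappa\ne1$ needs strictly more noise. The peak becomes lower as $\kappa$ increases up to and through 1, but its position is not monotone in $\kappa$.

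## I. Introduction

In *stochastic resonance* (SR), noise helps a nonlinear system to transmit a weak signal [1]. For a double well with white noise the effect is explained by a two-state model with Kramers rates [2], which can be justified rigorously for slow signals [3].

Much less is known for power-law spectra. In [4], SR was measured in a Schmitt trigger driven by $1/f$ noise. In [5], simulations of threshold devices with Gaussian $f^{-\kappa}$ noise gave a peak that becomes lower and moves to stronger noise as $\kappa$ grows. In [6], by contrast, the optimal noise variance of a model neuron was found to be smallest near $\kappa=1$, and the effect was explained with a linearized model. Later work on escape with long memory [7,8] used simulations and approximate theories, and concerns correlations that decay as a power law. It does not reach $1/f$ noise, whose correlations decay logarithmically.

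The double well was treated by Fuentes and Wio [9], with a non-Gaussian noise generated as in [10]. They combined an effective Markovian approximation with the two-state formula and found qualitative agreement with simulations at two exponents. They drew the same two conclusions as [5]: increasing $\kappa$ lowers the SNR maximum, and it shifts the maximum to stronger noise. Their approximation has no error control, and we know of no later controlled calculation of this SNR.

Here we give such a calculation for the same potential, with Gaussian noise and slow signals. Theorem 1 gives the resonance curve at and near $\kappa=1$. Theorem 2 locates the peak for all $0<\kappa<4$. It confirms the first conclusion of [9] up to and through $\kappa=1$, and shows that for Gaussian noise the second is reversed below $\kappa=1$. The next Section defines the system. We then derive the effective description, and finally discuss the resonance curve and its peak.

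## II. The system

### A. Stochastic differential equation

We consider
$$
\dot x=f(x)+y(t)+S\,s(\Omega t),\qquad f(x)=x-x^3,\qquad x(0)=1. \tag{1}
$$
A constant force destroys one well when its modulus exceeds $h_c=f(x_c)=2/(3\sqrt3)$, where $x_c=1/\sqrt3$. The waveform $s$ is smooth, with compact support in $(0,\infty)$.

The output is the two-state signal $F(t)=\operatorname{sgn}x(t)$. It is read by a lock-in detector,
$$
\Lambda z=\Omega\int w(\Omega t)\,z(t)\,dt .
$$
The weight $w$ is bounded, has compact support in $(0,\infty)$, and satisfies $\int w=0$ and $\int ws=1$. The usual example is a sinusoid, switched on and off smoothly and observed over any fixed number of complete periods. Signal and weight vanish after a time $T=t_1/\Omega$, with $t_1\geq1$ fixed.

The weak-signal SNR at the output and at the input, per unit $S^2$, and the gain are
$$
R=\frac{(\partial_S\,\mathbb E\,\Lambda F)^2}{\operatorname{Var}\Lambda F}\bigg|_{S=0},\qquad
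R_{\rm in}=\frac1{\operatorname{Var}\Lambda y},\qquad G=\frac R{R_{\rm in}}. \tag{2}
$$
We write $\ell=\ln(1/\Omega)$, and all limits are for $\ell\to\infty$. A quantity is *negligible* if it is $O(\ell^{-n})$ for every $n$. The positive constants $c,C$ do not depend on $\Omega$, and $\asymp$ means equality up to such constants.

### B. Characteristics of the noise variable $y$

The noise is a superposition of pulses with durations $e^r$, $0<r\le L$. Let $W$ be white noise in the plane, and let $\phi$ be the symmetric triangular pulse on $[0,1]$ with $\int\phi^2=1$. Define the *bands*
$$
y_{u,u'}(t)=\int_{u<r\le u'}\sqrt{p(r)}\;e^{-r/2}\phi\big(e^{-r}(t-t')\big)\,W(dr,dt'),\qquad
p(r)=\frac{\sigma^2e^{(\kappa-1)r}}{\int_0^Le^{(\kappa-1)r'}dr'},
$$
and put $y=y_{0,L}$. Its variance is $\sigma^2$.

A band is a stationary $C^1$ process with covariance $\int_u^{u'}p(r)k(e^{-r}t)\,dr$, where $k$ is the autocorrelation of $\phi$. The function $k$ is even, $C^2$, supported in $[-1,1]$ and nonincreasing on $[0,1]$, with $k(0)=1$. Disjoint bands are independent, and $y_{u,u'}$ is independent at time separations above $e^{u'}$.

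The Fourier transform of $k$ is $\tilde k(\nu)\propto\nu^{-4}\sin^4(\nu/4)$, and the spectral density of $y$ is
$$
P(\omega)=p(0)\,|\omega|^{-\kappa}\int_{|\omega|}^{e^L|\omega|}\nu^{\kappa-1}\tilde k(\nu)\,d\nu .
$$
For $0<\kappa<4$ this is proportional to $|\omega|^{-\kappa}$ in the range $e^{-L}\ll|\omega|\ll1$. We fix $L_0\ge0$ and consider two regimes:

* **Crossover:** $\kappa=1+\theta/\ell$ and $L=\lambda\ell+L_0$, with fixed $\theta\in\mathbb R$ and $\lambda\ge1$. The case $\theta=0$ is $1/f$ noise.
* **Fixed exponent:** $\kappa\ne1$ and $L=\ell+L_0$.

We use four standard facts about a centered stationary Gaussian process $Y$ with variance at most $\varsigma^2$ [11]. The normal distribution function is $\Phi$.

**(G1)** On a bounded interval, $\max Y$ and $\max|Y|$ have variance at most $\varsigma^2$. They deviate from their means by more than $h$ with probability at most $2e^{-h^2/2\varsigma^2}$. For an increasing set of paths $\mathcal B$ and $h\ge0$, Gaussian isoperimetry gives
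$$
\Phi^{-1}\big(\mathbb P(Y+h\in\mathcal B)\big)\ge\Phi^{-1}\big(\mathbb P(Y\in\mathcal B)\big)+h/\varsigma. \tag{3}
$$

**(G2)** If $\mathbb E\dot Y^2\le C\varsigma^2/t_0^2$, then on an interval of length $Nt_0$, $N\geq1$,
$$
\mathbb E\max|Y|\le\varsigma\,(\sqrt{2\ln N}+C).
$$
This follows by applying concentration to subintervals of length $t_0$. For the band $y_{u,u'}$ one can take $t_0=e^u$.

**(G3)** Let $\dot\varsigma^2=\mathbb E\dot Y^2$. The oscillation of $Y$ on a given interval of length $t_0\ge1$ is at most $\int|\dot Y|$, which has mean at most $t_0\dot\varsigma$ and Gaussian tails on that scale. By a union bound, the largest oscillation over all such intervals in $[0,T]$ has mean $O(\sqrt\ell\,t_0\dot\varsigma)$. It is $O(\ell\,t_0\dot\varsigma)$ outside a negligible event.

**(G4)** (Cameron–Martin.) Let $Y$ have spectral density $P_Y$, and suppose $\|\psi\|_Y^2=\frac1{2\pi}\int|\tilde\psi|^2/P_Y<\infty$. There is a Gaussian variable $Z_\psi$, linear in $Y$, with $\mathbb EZ_\psi Y(t)=\psi(t)$ and $\mathbb EZ_\psi^2=\|\psi\|_Y^2$. The law of $Y+\psi$ has density $\exp(Z_\psi-\|\psi\|_Y^2/2)$ with respect to that of $Y$. Hence the shift changes any probability by at most $\|\psi\|_Y$, and it multiplies the probability of a symmetric set by at least $e^{-\|\psi\|_Y^2/2}$.

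The band $y_{u-1,u}$ has spectral density at least $c\,p(u)e^u(1+e^u|\omega|)^{-4}$. So for any process containing this band, and any fixed smooth $\psi$ of compact support,
$$
\|\psi(e^{-u}\,\cdot)\|_Y^2\le C/p(u). \tag{4}
$$

Let $\mathcal E$ be the event that, for $S=0$, the particle reaches $x=0$ before time $T$. The next lemma is a form of the familiar bound on the gain in linear response [12].

**Lemma 1.** *In both regimes $\operatorname{Var}\Lambda y\asymp p(\ell)$. There is a Gaussian variable $Z$, linear in $y_{\ell-1,\ell}$, such that*
$$
\mathbb EZy(t)=s(\Omega t),\qquad \mathbb EZ^2\le C/p(\ell),\qquad \partial_S\,\mathbb E\,\Lambda F\big|_{S=0}=\mathbb E[Z\,\Lambda F].
$$
*Moreover $G\le C\,\mathbb P(\mathcal E)^{1/2}$, uniformly in $\sigma$.*

*Proof.* We have
$$
\operatorname{Var}\Lambda y=p(\ell)\int_{-\ell}^{L-\ell}e^{(\kappa-1)r}J(r)\,dr,\qquad
J(r)=\iint w(t)w(t')k\big(e^{-r}(t-t')\big)\,dt\,dt'. \tag{5}
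$$
Here $0<J(r)\le C\min(e^r,e^{-2r})$, where the second bound uses $\int w=0$. This proves the first claim. The variable $Z$ is given by (G4) and (4).

Outside $\mathcal E$ we have $\Lambda F=0$. The Cauchy–Schwarz inequality therefore gives
$$
\mathbb E[Z\Lambda F]^2\le\sqrt3\;\mathbb EZ^2\;\mathbb P(\mathcal E)^{1/2}\,\mathbb E(\Lambda F)^2,\qquad
\operatorname{Var}\Lambda F\ge(1-\mathbb P(\mathcal E))\,\mathbb E(\Lambda F)^2 .
$$
These settle the case $\mathbb P(\mathcal E)\le1/2$. Otherwise use $R\le\mathbb EZ^2$. ∎

From now on $S=0$.

## III. Effective limiter theory

The idea is as follows. The pulses up to a certain duration $e^{u_*}$ bring the force very close to both thresholds $\pm h_c$ within any time interval of that length. Their extremes fluctuate much less than the sum of the longer pulses. The sign of that sum therefore decides which threshold is crossed.

### A. Loss of memory

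Solutions of $\dot x=f(x)+b(t)$ increase with the initial value and with the force $b$. Because $f$ is cubic, they can be started at $\pm\infty$ and are finite at later times. A solution with $x\ge x_c$ stays there as long as $b>-h_c$.

Call an interval of length $\ell^2$ a *reset* if the solution started from $-\infty$ at its left end satisfies $x\ge3/4$ throughout its second half.

**Lemma 2.** *For large $\ell$, an interval of length $\ell^2$ is a reset in each of the following cases:*

* *(a) $b\ge h_c+1/\ell$ throughout;*
* *(b) $b\ge2$ during the first three time units, and $b\ge-1/4$ throughout.*

*If $\delta\ge e^{-\ell^{3/2}}$, then after a reset every solution with force $b+\delta$ lies above every solution with force $b$, provided both were started no later than the reset.*

*Proof.* With $b\ge0$, the passage from $-\infty$ to $-2$ takes time at most $1/6$. On $[-2,1]$ we have $f\ge-h_c$, so this interval is crossed within time $3\ell$ in case (a) and within time $2$ in case (b). Afterwards $x\ge3/4$, because $f(3/4)>1/4$.

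Let $x$ have force $b+\delta$, let $z$ have force $b$, and put $d=z-x$. On the second half of the reset $x\ge3/4$. So, while $d>0$,
$$
\dot d=d\,(1-3x^2-3xd-d^2)-\delta\le-d/2-d^3-\delta .
$$
Thus $d$ reaches zero within time $1+2\ln(1+1/\delta)\ll\ell^2$, and the order is then preserved. ∎

### B. Extremes of the noise

In Secs. III B–D we work in the crossover regime, and assume
$$
\sigma\sqrt{2\ell}/h_c\to\rho\in(0,\infty).
$$
Then $\sigma\asymp\ell^{-1/2}$ and $p\asymp\ell^{-2}$, and the band $y_{u,u'}$ has $\dot\varsigma=O(e^{-u}/\ell)$. Define
$$
a(v)=\frac{e^{\theta v}}{\int_0^\lambda e^{\theta v'}dv'},\qquad A(v)=\int_0^va,\qquad
g(v)=\begin{cases}\sqrt{vA(v)},&\theta\le0,\\[2pt] \int_0^v\sqrt a,&\theta>0.\end{cases} \tag{6}
$$
The variance of $y_{0,v\ell}$ is $\sigma^2(A(v)+o(1))$. Put
$$
M_u=\max_{[0,e^u]}y_{0,u},\qquad m_u=\mathbb EM_u,\qquad \eta=\sigma\ell^{-1/12}.
$$

**Lemma 3.** *Let $u\le\ell$ and $u/\ell\to v>0$.*

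* *(a) $m_u\to\rho h_c\,g(v)$.*
* *(b) Outside a negligible event, $|M_u-m_u|\le C\eta$.*
* *(c) Outside a negligible event, $y_{0,u}\ge m_u-C\eta$ on some subinterval of $[0,e^u]$ of length $\ell^2$.*

Part (a) is the formula known from the continuous random energy model and from scale-inhomogeneous fields [13]. Part (b) is an instance of superconcentration [14]. We prove both for the present process.

*Proof.* (a) Let $X_{u,u'}$ be the band built with $p\equiv1$. Madaule's theorem [15, Thm. 1.1] applies to a $C^1$ covariance kernel $k$ with $k(0)=1$ and support in $[-1,1]$. It states that $\max_{[0,e^u]}X_{0,u}-\sqrt2\,u+\frac3{2\sqrt2}\ln u$ converges in law as $u\to\infty$. With (G1) and a change of the time unit, this gives
$$
\mathbb E\max_{[0,e^{u'}]}X_{u,u'}=\sqrt2\,(u'-u)+O(\sqrt\ell),\qquad 0\le u\le u'\le\ell. \tag{7}
$$

For $\theta\le0$ the upper bound is (G2). Both $p(r)$ and $1-k(e^{-r}t)$ are nonincreasing in $r$. By Chebyshev's integral inequality, the increments of $y_{0,u}$ have variances at least as large as those of $\sqrt{\bar p}\,X_{0,u}$, where $\bar p$ is the mean of $p$ on $[0,u]$. The Sudakov–Fernique inequality and (7) give the lower bound.

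For $\theta>0$ write
$$
y_{0,u}=\sqrt{p(0)}\,X_{0,u}+\int_0^uX_{r,u}\;d\sqrt{p(r)} .
$$
The weights are positive, so (7) gives $m_u\le\sqrt2\int_0^u\sqrt p+o(1)$.

For the reverse bound put $r_j=ju/n$, and start from $I_n=[0,e^u]$. Given $I_j$, choose a subinterval $I_{j-1}$ of length $e^{r_{j-1}}$ containing a maximum point of $y_{r_{j-1},r_j}$ on $I_j$. This band is independent of $I_j$. In law, it is $\sqrt{p(r_{j-1})}\,X_{r_{j-1},r_j}$ plus an independent centered process, which can only raise the expected maximum. By (G3), its oscillation on $I_{j-1}$ has mean $o(1)$. Summing over $j$,
$$
m_u\ge\sqrt2\,\frac un\sum_{j=1}^n\sqrt{p(r_{j-1})}-o(1).
$$
Let $\ell\to\infty$ and then $n\to\infty$. Finally, $\sqrt2\int_0^u\sqrt p\to\rho h_c\int_0^v\sqrt a$.

(b) Put $N=\lfloor e^{\ell^{1/3}}\rfloor$ and $K=\ln2N$. Cut $[0,e^u]$ into $2N$ blocks of length $e^{u-K}$. The maxima of $y_{0,u-K}$ on alternate blocks are independent, and they have a common continuous law. Let $\mu$ be the level that a block maximum exceeds with probability $1/N=1-\Phi(z)$, so that $z\sim\sqrt2\,\ell^{1/6}$. Put $\zeta=\ell^{-1/12}$. By (3), a block maximum exceeds

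* $\mu+\eta$ with probability at most $1-\Phi(z+\zeta)\le e^{-z\zeta}/N$;
* $\mu-\eta$ with probability at least $1-\Phi(z-\zeta)\ge e^{z\zeta}/(2N)$.

Since $z\zeta\sim\sqrt2\,\ell^{1/12}$, the largest block maximum is within $\eta$ of $\mu$ outside a negligible event.

The remaining band $y_{u-K,u}$ has variance $O(K/\ell^2)$. By (G2) its maximal modulus has mean $O(K/\ell)=o(\eta)$, and by (G1) it exceeds $\eta$ with negligible probability. Hence $|M_u-\mu|\le2\eta$ outside a negligible event. As $\operatorname{Var}M_u\le\sigma^2$, it follows that $|m_u-\mu|\le3\eta$.

(c) All bounds in this paragraph hold outside negligible events. Put $u_0=4\ln\ell$ and $u'=u-u_0$. Cover $[0,e^u]$ by $\lceil\ell^4\rceil$ intervals of length $e^{u'}$, and apply (b) to $y_{0,u'}$ on each. Since $|y_{u',u}|\le\eta$ on $[0,e^u]$, we get $m_u\le m_{u'}+C\eta$. The process $y_{u_0,u}(e^{u_0}t)$ has the law of $e^{(\kappa-1)u_0/2}y_{0,u'}(t)$, and the prefactor is $1+o(\eta)$. Therefore
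$$
\max_{[0,e^u]}y_{u_0,u}\ge m_u-C\eta .
$$
Choose a subinterval of length $\ell^2$ containing the maximum point. On it $y_{u_0,u}$ oscillates by $O(\ell^{-2})$, by (G3). The independent band $y_{0,u_0}$ has modulus at most $\eta$ there, by (G1) and (G2). ∎

### C. Adiabatic procedure

Put $\rho_c=1/g(1)$. For $\rho>\rho_c$, define $v_*\in(0,1)$ by
$$
\rho\,g(v_*)=1. \tag{8}
$$
Fix $v_*<v_2<v_3<1$, and set $\tau=e^{v_2\ell}$, $u_3=v_3\ell$ and $\delta=e^{-\sqrt\ell}$.

We first replace the slow part of the noise by a constant $h$. Let $\Gamma^\pm(h)$ be the mean of $\operatorname{sgn}x(\tau)$ when $x(0)=\pm\infty$ and the force is $y_{0,u_3}+h$. Both functions are nondecreasing.

**Lemma 4.** *Let $\rho>\rho_c$.*

* *(a) Uniformly for $|h|\le\ell^{-1/4}$, $\Gamma^+(h)\le\Gamma^-(h+\delta)$ up to a negligible error.*
* *(b) For every real $\xi$, $\Gamma^\pm(\sigma\xi)\to2\Phi\big(\xi/\sqrt{A(v_3)-A(v_*)}\big)-1$.*

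*Proof.* (a) We have $\rho g(v_2)>1$. By Lemma 3, $y_{0,v_2\ell}\ge h_c+c$ on a subinterval of $[0,\tau]$ of length $\ell^2$. By (G1) and (G2), $|y_{v_2\ell,u_3}|\le\ell^{-1/4}$ on $[0,\tau]$. Both statements hold outside a negligible event. The subinterval is then a reset, and Lemma 2 applies.

(b) The function $m_u$ is continuous. By Lemma 3(a) we can choose $u_*$ with $m_{u_*}=h_c$ and $u_*/\ell\to v_*$. Consider the interval $I=[\tau-e^{u_*},\tau]$. With probability tending to one:

* $y_{0,u_*}\ge-h_c-C\eta$ throughout $I$, by Lemma 3(b) and symmetry;
* $y_{0,u_*}\ge h_c-C\eta$ on a subinterval of length $\ell^2$, by Lemma 3(c);
* $y_{u_*,u_3}$ oscillates by less than $\eta$ on $I$, since its mean oscillation is $O(1/\ell)$.

Put $B=\sigma\xi+y_{u_*,u_3}(\tau)$, and suppose $B\ge\sigma\ell^{-1/20}\gg\eta$. The force then exceeds $h_c+1/\ell$ on the subinterval, and it exceeds $-h_c$ throughout $I$. So every solution enters the right well and stays there until time $\tau$. The case $B\le-\sigma\ell^{-1/20}$ is symmetric.

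The variable $B/\sigma$ is Gaussian, with mean $\xi$ and variance tending to $A(v_3)-A(v_*)>0$. Thus $\operatorname{sgn}x(\tau)=\operatorname{sgn}B$ with probability tending to one, which proves (b). ∎

### D. Switching time and SR

Lemma 4 says that the output is the sign of the low-passed noise. This does not yet give the SNR, because the variance of $\Lambda F$ is only of order $1/\ell$. The extra precision comes from averaging over the intermediate bands.

**Theorem 1.** *In the crossover regime, let $\sigma\sqrt{2\ell}/h_c\to\rho\in(0,\infty)$.*

*If $\rho<\rho_c$, then $\mathbb P(\mathcal E)\to0$ and $G\to0$.*

*If $\rho>\rho_c$, the first time $t_{\rm sw}$ at which $x=0$ satisfies $\ell^{-1}\ln t_{\rm sw}\to v_*$ in probability, and*
$$
G\to\sqrt{1-q^2},\qquad q=\frac{1-A(1)}{1-A(v_*)},\qquad
\sigma\,\partial_S\mathbb E\Lambda F\to\sqrt{\frac2{\pi\,(1-A(v_*))}} . \tag{9}
$$

*Proof.* **Switching.** Fix $0<v\le1$. On $[0,t_1e^{v\ell}]$ the band $y_{v\ell,L}$ is $O(\sigma)$ in probability, by (G2). So by Lemma 3,
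$$
\max_{[0,\,t_1e^{v\ell}]}|y|\to\rho h_c\,g(v)\quad\text{in probability.} \tag{10}
$$
If $\rho g(v)<1$, the particle stays above $x_c$ during this time. If $\rho g(v)>1$, Lemmas 3(c) and 2, applied to $-y$ and $-x$, force a transition before time $e^{v\ell}$. Together with Lemma 1, this proves everything except (9). Now let $\rho>\rho_c$.

**Freezing the slow noise.** Put $H(t)=y_{u_3,L}(t)$. Start a solution from $\pm\infty$ at time $t-\tau$, and drive it by $y_{0,u_3}$ plus the constant $H(t)\pm\delta$. Let $\bar F^\pm(t)$ be its sign at time $t$.

By (G3), $H$ varies on $[t-\tau,t]$ by $O(\tau e^{-u_3})\ll\delta$ outside a negligible event. Then $\bar F^-(t)\le F(t)\le\bar F^+(t)$ for the times seen by the detector. By Lemma 4(a), up to a negligible error,
$$
\mathbb E(\bar F^+-\bar F^-)\le\mathbb E\big[\Gamma^-(H+2\delta)-\Gamma^-(H-\delta)\big]\le C\delta/\sigma .
$$
The last step holds because $\Gamma^-$ is monotone and bounded, and the density of $H$ is at most $C/\sigma$. So $\Lambda F-\Lambda\bar F^-$ is negligible in $L^2$.

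**Averaging the fast noise.** Put $u_1=\ell-4\ln\ell$ and $\beta(t)=y_{u_1,L}(t)/\sigma$. Given $\beta$, the values of $\bar F^-$ at times more than $\tau+e^{u_1}$ apart are independent. The conditional variance of $\Lambda\bar F^-$ is therefore $O(\Omega e^{u_1})=O(\ell^{-4})$. The conditional mean of $\bar F^-(t)$ is $\Psi(\beta(t))$, where
$$
\Psi(\xi)=\mathbb E\,\Gamma^-\big(\sigma\xi-\delta+y_{u_3,u_1}(0)\big).
$$
This is the convolution of a function bounded by 1 with a Gaussian density whose variance tends to $A(1)-A(v_3)>0$. Hence $\Psi'$ and $\Psi''$ are bounded uniformly in $\ell$. By Lemma 4(b) and dominated convergence,
$$
\Psi'(\xi)\to\frac2{\sqrt{2\pi V_1}}\,e^{-\xi^2/2V_1},\qquad V_1=A(1)-A(v_*), \tag{11}
$$
locally uniformly.

**Linearization.** For $0\le t\le T$,
$$
\mathbb E\big(\beta(t)-\beta(0)\big)^2\le\frac C\ell\int_{u_1}^L\min\big(1,e^{2(\ell-r)}\big)\,dr=O\Big(\frac{\ln\ell}\ell\Big). \tag{12}
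$$
Expand $\Psi(\beta(t))$ about $\beta(0)$. The constant term is removed by $\Lambda$, and the quadratic remainder has $L^2$ norm $O(\ln\ell/\ell)$. Also $\operatorname{Var}\Lambda y_{0,u_1}=O(\ell^{-6})$, by the bound on $J$. Collecting the errors,
$$
\Lambda F=\Psi'(\beta(0))\,\frac{\Lambda y}\sigma+o(\ell^{-1/2})\quad\text{in }L^2. \tag{13}
$$
By Lemma 1, $\Lambda y/\sigma$ has norm $\asymp\ell^{-1/2}$.

**Evaluation.** The variables $\beta(0)$, $\Lambda y$ and $Z$ are jointly Gaussian. Since $\int w=0$, (12) shows that the covariance of $\beta(0)$ with $\Lambda y/\|\Lambda y\|_2$ is $O(\ell^{-1/2}\ln\ell)$. Also $\mathbb EZ\beta(0)=s(0)/\sigma=0$. So $\beta(0)$ is asymptotically independent of the other two normalized variables. Its variance tends to $V_0=1-A(1)$.

We have $\mathbb E[Z\Lambda y]=1$ and $\|Z\|_2=O(\ell)$. The error in (13) thus contributes $o(1/\sigma)$ to $\mathbb E[Z\Lambda F]$. Using (11),
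$$
\sigma\,\mathbb E[Z\Lambda F]=\mathbb E\,\Psi'(\beta(0))+o(1)\to\sqrt{\frac2{\pi(V_0+V_1)}},
$$
$$
\frac{\sigma^2\operatorname{Var}\Lambda F}{\operatorname{Var}\Lambda y}=\mathbb E\,\Psi'(\beta(0))^2+o(1)\to\frac2{\pi\sqrt{V_1(V_1+2V_0)}} .
$$
Hence $G\to\sqrt{V_1(V_1+2V_0)}/(V_0+V_1)$. This is (9), since $q=V_0/(V_0+V_1)$. ∎

### E. Fixed exponents

**Proposition 1.** *Let $0<\kappa<1$ be fixed.*

* *(a) There is $\rho_->1$ such that $\mathbb P(\mathcal E)\le Ce^{-c/\sigma^2}$ whenever $\sigma\sqrt{2\ell}\le\rho_-h_c$.*
* *(b) If $\sigma\sqrt{2\ell}/h_c$ equals a sufficiently large constant $\rho$, then $G\to1$.*

*Proof of (a).* Let $0<\alpha\le1/4$, and suppose that $|y|\le h_c+\alpha^2$ on $[0,T]$. On the event $\mathcal E$ the particle crosses $[x_c-\alpha,x_c+\alpha]$ downwards. In this zone $f\ge h_c-2\alpha^2$, so $\dot x\ge-3\alpha^2$. The crossing therefore lasts at least $t_0=2/(3\alpha)$.

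Integrate $y=\dot x-f(x)$ over the first $t_0$ time units of the crossing. The running mean $\bar y$ over windows of length $t_0$ must then reach $-(h_c-2\alpha^2)\le-h_c/2$.

The covariance of $y$ at lag $t\geq1$ is at most $C\sigma^2t^{\kappa-1}$. So we can fix $\alpha$ small enough that $\mathbb E\bar y^2\le\sigma^2/16$. Put $\rho_-=1+\alpha^2$. By (G2), on $[0,T]$,
$$
\mathbb E\max|y|\le\rho_-h_c+o(1),\qquad \mathbb E\max|\bar y|\le\rho_-h_c/4+o(1).
$$
These bounds stay a fixed distance below $h_c+\alpha^2$ and $h_c/2$, respectively. Now apply (G1). ∎

*Proof of (b).* We reduce the output to its linear part, in the manner of Taqqu's reduction principle [16]. Here $p(r)\asymp\sigma^2e^{-(1-\kappa)r}$. Fix $0<v<\min(\kappa,1/2)$, and now put $\tau=e^{v\ell}$. Let $F^\pm(t)$ be the sign at time $t$ of the solution with force $y$ started from $\pm\infty$ at $t-\tau$. Then $F^-\le F\le F^+$.

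**Finite memory.** Choose $u_0=C_0\ln\ell$ so large that $y_{u_0,L}$ has variance at most $\ell^{-4}$. By (G1) and (G2), $|y_{u_0,L}|\le1/12$ on $[t-\tau,t]$, except with probability $O(e^{-\ell^2})$.

Fix a smooth compactly supported $\psi\ge0$ with $\psi\ge3$ on $[0,3]$. With probability at least $1/2$, $|y_{0,u_0}|\le1/12$ on $[0,\ell^2]$. By (G4) and (4) with $u=1$, $|y_{0,u_0}-\psi|\le1/12$ there with probability at least $\frac12e^{-C/\sigma^2}$. For large $\rho$ this exceeds $\tau^{-1/2}$.

The window $[t-\tau,t]$ contains $\tau\ell^{-C}$ independent trials of this kind. By Lemma 2(b), it contains a reset except with probability $O(e^{-\ell^2})$. In that case $F^+[y]\le F^-[y+\delta]$, with $\delta=e^{-\ell^{3/2}}$. By (4), adding $\delta$ on the window changes probabilities by at most $\delta e^{\ell}$. Hence $\mathbb E(F^+-F^-)=O(\Omega^n)$ for every $n$, and we may replace $F$ by $F^-$.

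**Linear part.** Write $F^-=\mathbb EF^-+F_1+F_\perp$, where $F_1$ is the component in the first Wiener chaos. On smooth test functions, the map
$$
\psi\mapsto\partial_h\,\mathbb EF^-[y+h\psi](0)\big|_{h=0}=\mathbb E[Z_\psi F_1(0)]
$$
is linear and positive, and depends only on the values of $\psi$ in $[-\tau,0]$. It is therefore integration against a finite positive measure $\mu$ on $[-\tau,0]$. The variables $Z_\psi$ are dense in the first chaos, so
$$
F_1(t)=\int y(t+t')\,\mu(dt').
$$

Let $\chi$ be the total mass of $\mu$, which is the response to a constant force. The solutions increase strictly along a Cameron–Martin direction, so they vanish at time $t$ with probability zero. By symmetry $\mathbb EF^+=-\mathbb EF^-$, and hence $\mathbb P(F^-=1)\to1/2$. Inequality (3) then gives $\chi\ge c/\sigma$.

Since $\Omega\tau\to0$, we can apply dominated convergence in (5), with $w$ replaced by its difference from a translate. This gives
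$$
\|\Lambda F_1-\chi\Lambda y\|_2=o(\chi\|\Lambda y\|_2),\qquad \chi^2\operatorname{Var}\Lambda y\ge c\,\Omega^{1-\kappa}. \tag{14}
$$

**Nonlinear part.** Let $\nu$ be a finite signed measure on an interval of length $\tau$, and put $Q(\omega)=\tau(1+\tau|\omega|)^{-4}$. The measure is unchanged by a smooth cutoff of width comparable to $\tau$. Fourier transformation and Cauchy–Schwarz therefore give $|\tilde\nu|^2\le C\,|\tilde\nu|^2*Q$.

For $e^r\ge\tau$, the convolution of $e^r\tilde k(e^r\omega)$ with $Q$ is at most $CQ$. So for $e^u\ge\tau$, the spectral density of $y_{u,L}$, convolved with $Q$, is at most $C\sigma^2e^{-(1-\kappa)u}Q$. On the other hand, $P\ge c\,\sigma^2\tau^{-(1-\kappa)}Q$. Consequently
$$
\operatorname{Var}\int y_{u,L}\,d\nu\le C\,(\tau e^{-u})^{1-\kappa}\operatorname{Var}\int y\,d\nu .
$$

Two windows displaced by $t\ge3\tau$ are coupled only through $y_{u,L}$ with $e^u=t-\tau$. Linear functionals on the two windows thus have correlation at most $C(\tau/t)^{1-\kappa}$. On the $n$th chaos the maximal correlation is at most the $n$th power of the linear one [17]. Therefore
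$$
|\operatorname{Cov}(F_\perp(0),F_\perp(t))|\le C\min\big(1,(\tau/t)^{2-2\kappa}\big).
$$
Integrating, and using the choice of $v$,
$$
\operatorname{Var}\Lambda F_\perp\le C\ell\,(\Omega\tau)^{\min(1,\,2-2\kappa)}=o(\Omega^{1-\kappa}).
$$
With (14), this shows that $\Lambda F=\chi\Lambda y+o(\chi\|\Lambda y\|_2)$ in $L^2$. Since $\|Z\|_2\|\Lambda y\|_2\le C$, the response is $\chi(1+o(1))$, and $G\to1$. ∎

**Proposition 2.** *Let $1<\kappa<4$ be fixed. Then $\mathbb P(\mathcal E)\le Ce^{-c/\sigma^2}$ for all $\sigma$. At a suitable fixed $\sigma$, $R\ge c$ for all small $\Omega$.*

*Proof.* Now $p(r)\asymp\sigma^2e^{(\kappa-1)(r-\ell)}$. Summing (G2) over bands of unit width gives $\mathbb E\max_{[0,T]}|y|\le C\sigma$. The first claim follows from (G1).

At fixed $\sigma$ we have $\mathbb E\dot y^2\to0$. If $|y(t)|\ge3$ and $y$ varies by less than 1 on $[t-3,t]$, then $F(t)=\operatorname{sgn}y(t)$, as in Lemma 2(b). Hence
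$$
\|\Lambda F-\Lambda\operatorname{sgn}y\|_2\le C\sigma^{-1/2}+o(1).
$$
Also $\mathbb E[Z\,\Lambda\operatorname{sgn}y]=\sqrt{2/\pi}/\sigma$ and $\|Z\|_2\le C/\sigma$. For a large fixed $\sigma$ the response is therefore at least $c/\sigma$. The variance of $\Lambda F$ is bounded, so $R\geq c$. ∎

## IV. Results and Conclusion

Combining Theorem 1 with (5) gives the resonance curve in the crossover regime:
$$
\frac R{\ell^2}\to\frac{2}{J_0\,h_c^2\,a(1)}\;\frac{\sqrt{1-q^2}}{\rho^2}\quad(\rho>\rho_c),\qquad
\frac R{\ell^2}\to0\quad(\rho<\rho_c). \tag{15}
$$
The detector enters only through $J_0$, which is $\int_{-\infty}^{L_0}J$ for $\lambda=1$ and $\int_{\mathbb R}J$ for $\lambda>1$. The factor $\sqrt{1-q^2}$ is the reciprocal slope of $\arcsin q$, as the correlation law of clipped Gaussian noise [18] would suggest for a limiter. The dynamics of the well enter through the cutoff $v_*$, which moves with the noise level.

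For $1/f$ noise put $\sigma_c=h_c\sqrt{\lambda/2\ell}$. Then $v_*=\sigma_c/\sigma$, and for $\sigma>\sigma_c$,
$$
R\simeq\frac{2\ell^2}{J_0h_c^2}\;v_*^2\,\frac{\sqrt{(1-v_*)(2\lambda-1-v_*)}}{\lambda-v_*}. \tag{16}
$$
When $\lambda>1$, this curve rises from zero and is log-concave in $v_*$. Its single maximum solves
$$
2(\lambda-v_*)(1-v_*)(2\lambda-1-v_*)=v_*(\lambda-1)^2,
$$
which gives $\sigma/\sigma_c\to5/4$ as $\lambda\to\infty$. When $\lambda=1$, the gain jumps from 0 to 1 at $\sigma_c$. Above this level the two-state output retains the whole input SNR.

For $1/f$ noise the switching time obeys $\ln t_{\rm sw}\simeq h_c/\sqrt{2p}$, where $p=\sigma^2/L$ is the noise power per logarithmic interval. The exponent is inversely proportional to the noise amplitude, and it contains the force $h_c$ instead of the barrier height. This is not a Kramers law.

We can now compare different exponents. Put $R_m=\sup_\sigma R$, and let $\sigma_m$ be any noise levels with $R(\sigma_m)/R_m\to1$.

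**Theorem 2.** *Let $L=\ell+L_0$. As $\Omega\to0$, the SNR peak has the following position and height.*

| Exponent | Position | Height |
|---|---|---|
| $0<\kappa<1$ fixed | $\rho_-h_c/\sqrt{2\ell}\le\sigma_m\le C/\sqrt\ell$, with $\rho_->1$ | $R_m\asymp\ell\,\Omega^{\kappa-1}$ |
| $\kappa=1+\theta/\ell$ | $\sigma_m\sim\rho_c\,h_c/\sqrt{2\ell}$ | $R_m\asymp\ell^2$ |
| $1<\kappa<4$ fixed | $\sigma_m\asymp1$ | $R_m\asymp1$ |

*Here $\rho_c=1$ for $\theta\le0$, and $\rho_c^2=\frac\theta4\coth\frac\theta4$ for $\theta>0$.*

*Proof.* In the three cases, $R_{\rm in}$ is of order $\Omega^{\kappa-1}/\sigma^2$, $\ell/\sigma^2$ and $1/\sigma^2$, respectively. Lemma 1 gives $R\le C\,\mathbb P(\mathcal E)^{1/2}R_{\rm in}$. The first and third rows now follow from Propositions 1 and 2.

For the second row, fix $\rho'<\rho_c$. The noise is proportional to $\sigma$, so (10) and (G1) give $\mathbb P(\mathcal E)\le Ce^{-c/\sigma^2}$ for all $\sigma\sqrt{2\ell}\le\rho'h_c$. Thus $R$ is negligible in that range. Everywhere, $R\le C\ell/\sigma^2$. Since (15) has a positive limit above $\rho_c$, we get $R_m\asymp\ell^2$, and the limit points of $\sigma_m\sqrt{2\ell}/h_c$ lie in $[\rho_c,\infty)$.

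For $\lambda=1$ we have $q=0$, so the limit in (15) is strictly decreasing for $\rho>\rho_c$. The only possible limit point is therefore $\rho_c$. Its value follows from (6). ∎

The height of the peak falls as $\kappa$ increases up to and through 1, as concluded in [9]. Inside the crossover, for $\lambda=1$, the supremum of the limiting curve (15) is proportional to $(1-e^{-\theta})/(\theta\rho_c^2)$, which decreases strictly with $\theta$.

The position moves to stronger noise only on the side $\kappa>1$. Every fixed $\kappa<1$ needs strictly more noise than $1/f$, because its peaks are too brief to carry the particle across. No other spectrum can do better at leading order. By (G1) and (G2), any centered stationary Gaussian noise with $\mathbb E\dot y^2\le C\sigma^2$ leaves the particle in its well, with probability tending to one, whenever $\sigma\sqrt{2\ell}\le(1-\epsilon)h_c$. The $1/f$ spectrum attains this bound. This proves, for the double well, the effect observed for model neurons in [6].

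The results have definite limits. They are asymptotic in $\ln\Omega^{-1}$, so corrections at experimental frequencies may be large. At $\rho=\rho_c$ exactly we have only the bound $G\le C$, and for fixed $\kappa\ne1$ the peak is determined only up to constants. The noise is Gaussian, so we do not contradict the simulations of [9], which use a non-Gaussian generator. Theorem 2 does show that the shift reported there cannot follow from the spectral exponent alone.
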